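\documentclass[reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Tsm}{\mathbb{T}_{\mathrm{small}}}
\newcommand{\Tint}{\mathbb{T}_{\mathrm{int}}}
\newcommand{\Tbig}{\mathbb{T}_{\mathrm{big}}}
\newcommand{\Sreg}{\Sigma_{\mathrm{reg}}}
\newcommand{\Mreg}{M_{\mathrm{reg}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sll}[1]{\mkern-4mu\mathbin{/\mkern-5mu/}_{\mkern-4mu{#1}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
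\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Generalized Gelfand--Cetlin data from Darboux tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53D20 (primary); 37J35 (secondary)}
\keywords{abelianization, Darboux coordinates, symplectic reduction}

\begin{document}

\begin{abstract}
Crooks and Pound have shown that each orbit-type stratum $\Sigma$ in the dual of a compact Lie algebra admits a generalized Gelfand--Cetlin datum, and that such a datum turns symplectic quotients at generic levels in $\Sigma$ into quotients by a torus. Their existence proof rests on symplectic implosion and the toric degenerations of Hoffman--Lane. We give a short proof of the full theorem that uses neither.

We fill $\Sigma$ densely with disjoint Darboux tubes, and glue the action variables of the tubes by one explicit formula involving the Cantor function. On an open dense set this formula changes the action variables only by signs and locally constant terms, so their flows remain periodic. The resulting torus acts on a dense subset of every coadjoint orbit in $\Sigma$.
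\end{abstract}
\maketitle

\section{Introduction}

\subsection{Broad context}
Throughout, $G$ denotes a compact connected Lie group and $\g$ its Lie algebra. A Hamiltonian $G$-space $(M,\omega,\mu)$ and a level $\xi\in\g^*$ give rise to the symplectic quotient
\[
M\sll{\xi}G\coloneqq\mu^{-1}(\xi)/G_\xi .
\]
Marsden--Weinstein \cite{MW} make this a symplectic manifold when $G_\xi$ acts freely on the level set, and Sjamaar--Lerman \cite{SL} make it a stratified symplectic space in general. To \emph{abelianize} the quotient is to present it as a symplectic quotient by a torus. Guillemin--Jeffrey--Sjamaar \cite{GJS} achieve this with a maximal torus of $G$, at the price of replacing $M$ by its symplectic implosion.

\subsection{Abelianization by Gelfand--Cetlin data}
A second approach keeps an open subset of $M$ and enlarges the torus. Its prototype is the Gelfand--Cetlin system of Guillemin--Sternberg \cite{GS83,GSThimm}. Crooks--Weitsman \cite{CW} isolate the relevant properties of that system in the notion of a \emph{Gelfand--Cetlin datum}, and deduce an abelianization theorem at generic regular levels. Crooks--Pound \cite{CP} extend both the notion and the theorem to all orbit-type strata of $\g^*$.

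The hard part of their theorem is that the data exist. In arbitrary Lie type, \cite{CW} and \cite{CP} both obtain existence from the work of Hoffman--Lane \cite{HL}. That work degenerates the universal symplectic implosion to a toric variety, integrates a stratified gradient Hamiltonian vector field up to the singular fiber, and transports the result to $M$ by toric contraction. We know of no earlier existence proof that avoids this machinery.

\subsection{Subtleties involved in an elementary construction}
Commuting functions are easy to produce. Brailov observed that one may fill a symplectic manifold densely with disjoint Darboux balls and multiply the functions $|z_j|^2$ on each ball by a smooth cutoff. Bolsinov--Jovanovi\'c adapt this idea to Poisson manifolds and pull the functions back along moment maps; see \cite{BJ}, where Brailov's remark is also explained. This is the closest precursor of our construction, and we borrow its packing idea. It does not produce a Gelfand--Cetlin datum, for three reasons.

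First, a smooth cutoff destroys the periodicity of the flows. We instead use a cutoff that is locally constant on an open dense set, and let it enter the formula in such a way that the differentials of the action variables survive there. Second, different balls share values, whereas a datum must have a single torus as its generic fiber. We send different balls into disjoint cones. Third, the flows must stay periodic after being lifted to any $M$. We show that this is automatic for rotations in Darboux coordinates.

\subsection{Summary of results}
A generalized Gelfand--Cetlin datum for an orbit-type stratum $\Sigma\subset\g^*$ is a continuous map $\lambda:\g^*\longrightarrow\R^b$ together with an open dense subset $\Sreg\subset\Sigma$, subject to Definition \ref{def:datum}. If $\Sigma$ is the principal orbit-type stratum of $M$, then the torus $\Tbig=\operatorname{U}(1)^b$ acts on $\Mreg\coloneqq\mu^{-1}(\Sreg)$ with moment map $\lambda_M\coloneqq(\lambda\circ\mu)\vert_{\Mreg}$. We prove the following, which is the main theorem of \cite{CP} with a density clause added to Part (i).

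\begin{theorem*}
These statements hold for every compact connected Lie group $G$ and every orbit-type stratum $\Sigma\subset\g^*$.
\begin{enumerate}[\upshape(i)]
\item The stratum $\Sigma$ admits a generalized Gelfand--Cetlin datum. One can arrange that $\Sreg$ meets each coadjoint orbit in $\Sigma$ in a dense subset.
\item Take any generalized Gelfand--Cetlin datum $(\lambda,\Sreg)$ for $\Sigma$, any non-empty connected Hamiltonian $G$-space $(M,\omega,\mu)$ whose principal orbit-type stratum is $\Sigma$, and any $\xi\in\Sreg$. Then the inclusion $\mu^{-1}(\xi)\subset\lambda_M^{-1}(\lambda(\xi))$ descends to an isomorphism of stratified symplectic spaces
\[
M\sll{\xi}G\simeq\Mreg\sll{\lambda(\xi)}\Tbig .
\]
\end{enumerate}
\end{theorem*}

Part (i) is proved in Section \ref{sec:existence}, and this is where the simplification lies. It needs only the standard structure theory of compact groups, Moser's proof of the Darboux theorem, and the Tietze extension theorem. Part (ii) is proved in Section \ref{sec:abelianization} by a condensed form of the argument of \cite{CW,CP}, for which we claim no novelty. We use no result of \cite{CP}, \cite{CW}, or \cite{HL}.

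Our data are not those of Hoffman--Lane. Their systems have further properties, such as convexity and a connected regular locus, that appear in neither the definition nor the theorem above. We do not recover those properties; see Remark \ref{rem:scope}.

\subsection*{AI declaration}
This manuscript was written by an AI system.

\section{Preliminaries and conventions}
This section fixes notation. Section \ref{sec:strata} concerns the strata of $\g^*$, and Section \ref{sec:ham} concerns Hamiltonian actions and their quotients. The definition of a datum is recalled in Section \ref{sec:def}.

\subsection{Orbit-type strata}\label{sec:strata}
Choose an invariant inner product on $\g$ and a closed Weyl chamber $\mathfrak t_+^*\subset\g^*$. The \emph{sweeping map} $q:\g^*\longrightarrow\mathfrak t_+^*$ is the continuous map sending $\xi$ to the point where its coadjoint orbit $G\cdot\xi$ meets the chamber. The orbit-type strata are the sets $\Sigma=G\cdot\sigma=q^{-1}(\sigma)$, where $\sigma$ is an open face of $\mathfrak t_+^*$. We fix one such stratum once and for all.

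The following facts are standard \cite[Chapter 3]{DK}. The points of $\sigma$ have a common connected stabilizer $G_\sigma$, whose Lie algebra is $\g_\sigma=\z\oplus[\g_\sigma,\g_\sigma]$ with $\z$ its center. The face $\sigma$ is open and convex in the subspace $V\subset\g^*$ that corresponds to $\z$ under the inner product. The action map identifies $\sigma\times G/G_\sigma$ with $\Sigma$, which is a locally closed submanifold of $\g^*$.

At $\eta\in\sigma$ we therefore have $T_\eta\Sigma=V\oplus\ann(\g_\sigma)=\ann([\g_\sigma,\g_\sigma])$. By equivariance,
\begin{equation}\label{eq:cotangent}
T^*_\xi\Sigma=\g/[\g_\xi,\g_\xi]\qquad\text{for all }\xi\in\Sigma .
\end{equation}
We say that $v\in\g$ \emph{represents} its class in this space. The differential at $\xi$ of a $G$-invariant function on $\Sigma$ vanishes along the orbit, and so lies in $\g_\xi/[\g_\xi,\g_\xi]$. This is the Lie algebra of the torus $G_\xi/[G_\xi,G_\xi]$, and we write $\Lambda_\xi\coloneqq\frac1{2\pi}\ker(\exp)$ for its integral lattice. Finally, put
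\[
\ell\coloneqq\dim\sigma,\qquad u\coloneqq\tfrac12\dim G/G_\sigma,\qquad b\coloneqq\ell+u,
\]
\[
\Tsm\coloneqq\operatorname{U}(1)^\ell,\qquad\Tint\coloneqq\operatorname{U}(1)^u,\qquad\Tbig\coloneqq\Tsm\times\Tint .
\]

\subsection{Hamiltonian actions and symplectic reduction}\label{sec:ham}
Our signs agree with \cite{CP}. Thus $X_f=\{f,\cdot\}$ and $v_M(m)=\frac{\dd}{\dd t}\big\vert_{t=0}\exp(-tv)\cdot m$, and a moment map is an equivariant map $\mu$ with $X_{\langle\mu,v\rangle}=v_M$. The identity is a moment map for the bracket $\{f,f'\}(\xi)=\xi([\dd f_\xi,\dd f'_\xi])$ on $\g^*$. The stratum $\Sigma$ is a Poisson submanifold whose symplectic leaves are its coadjoint orbits. We call a Hamiltonian flow \emph{periodic} if it is complete and its time-$2\pi$ map is the identity. A smooth map to $\R^d$ is then a moment map for a $\operatorname{U}(1)^d$-action exactly when its components Poisson-commute and have periodic flows.

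A non-empty connected Hamiltonian $G$-space $(M,\omega,\mu)$ has \emph{principal orbit-type stratum} $\Sigma$ if $\mu(M)\cap\Sigma$ is dense in $\mu(M)$. From now on, $M$ always denotes such a space. Since $\mu(M)\subset\overline\Sigma$ and $\Sigma$ is open in $\overline\Sigma$, the set $\mu^{-1}(\Sigma)$ is open in $M$.

For any Hamiltonian action of a compact group, Sjamaar--Lerman \cite{SL} partition a level set by orbit type, that is, by the conjugacy class of the stabilizer in the group preserving the level. Each component of each piece is a submanifold, and the quotient map is a submersion from it onto a manifold. The latter carries a unique symplectic form whose pullback is the restriction of the ambient form. As in \cite[Definition 3.3]{CP}, an \emph{isomorphism of stratified symplectic spaces} between two symplectic quotients is a homeomorphism together with a bijection of orbit types, such that the homeomorphism restricts to componentwise symplectomorphisms of corresponding pieces.

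\subsection{Generalized Gelfand--Cetlin data}\label{sec:def}
The following is \cite[Definition 4.3]{CP}, in lighter notation.

\begin{definition}\label{def:datum}
A continuous map $\lambda=(\lambda_1,\dots,\lambda_b):\g^*\longrightarrow\R^b$ and a subset $\Sreg\subset\Sigma$ form a \emph{generalized Gelfand--Cetlin datum} for $\Sigma$ if:
\begin{enumerate}[(i)]
\item $\lambda_1,\dots,\lambda_\ell$ are $G$-invariant, with smooth restrictions to $\Sigma$;
\item at each $\xi\in\Sreg$, the differentials of these restrictions are a $\Z$-basis of $\Lambda_\xi$;
\item $\Sreg$ is an open dense subset of $\Sigma$;
\item on $\Sreg$, the map $\lambda$ is a smooth submersion and the moment map of a Poisson Hamiltonian $\Tbig$-action;
\item every fiber of $\lambda\vert_\Sigma$ that meets $\Sreg$ lies in $\Sreg$, and the subgroup $\Tint$ makes $\lambda:\Sreg\longrightarrow\lambda(\Sreg)$ a principal bundle;
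\item for every $M$ as above, $\lambda_M=(\lambda\circ\mu)\vert_{\Mreg}$ is the moment map of a Hamiltonian $\Tbig$-action on $\Mreg=\mu^{-1}(\Sreg)$.
\end{enumerate}
\end{definition}

\section{Collective flows}
We now study the flows on $M$ of functions pulled back from $\Sigma$. Section \ref{sec:lifting} records their general behavior. Sections \ref{sec:invariant} and \ref{sec:tubes} exhibit two families of functions for which these flows are periodic.

\subsection{Lifting Hamiltonian trajectories}\label{sec:lifting}
The next lemma is classical. It goes back to Guillemin--Sternberg \cite{GS80}, and Part (iii) is contained in the cross-section theorem of \cite{LMTW}. We include the short proof.

\begin{lemma}\label{lem:collective}
Let $f$ be a smooth function on an open set $A\subset\Sigma$. Take $m\in\mu^{-1}(A)$, put $\xi=\mu(m)$, and let $v\in\g$ represent $\dd f_\xi$.
\begin{enumerate}[\upshape(i)]
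\item We have $X_{f\circ\mu}(m)=v_M(m)$, and $X_{f\circ\mu}$ is $\mu$-related to $X_f$. In particular, $\mu:\mu^{-1}(\Sigma)\longrightarrow\Sigma$ is a Poisson map.
\item Each trajectory of $X_f$ starting at $\xi$ lifts, on its whole interval of definition, to a trajectory of $X_{f\circ\mu}$ starting at $m$.
\item The group $[G_\xi,G_\xi]$ fixes $m$.
\item If $A=\Sigma$ and $f$ is $G$-invariant, then $X_f=0$ and the trajectory of $X_{f\circ\mu}$ starting at $m$ is $\exp(-tv)\cdot m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\mu^{-1}(\Sigma)$ is open, $\dd\mu_m$ takes values in $T_\xi\Sigma$. Hence $f\circ\mu$ and $\langle\mu,v\rangle$ have the same differential at $m$, so $X_{f\circ\mu}(m)=v_M(m)$. Likewise $X_f(\xi)=v_{\g^*}(\xi)$, and (i) follows from the equivariance of $\mu$.

By (i), the trajectory starting at $m$ stays in the compact orbit $G\cdot m$ and covers the given trajectory $\gamma$. Over a compact time interval $J$ it is confined to the compact subset $G\cdot m\cap\mu^{-1}(\gamma(J))$ of $\mu^{-1}(A)$. It therefore exists as long as $\gamma$ does, which is (ii).

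By \eqref{eq:cotangent}, every element of $[\g_\xi,\g_\xi]$ represents the differential of the zero function. Its vector field vanishes at $m$ by (i), and (iii) follows because $[G_\xi,G_\xi]$ is connected. In (iv) we have $v\in\g_\xi$. Thus $X_f(\xi)=0$, and $\exp(-tv)\cdot m$ stays in $\mu^{-1}(\xi)$, where $X_{f\circ\mu}=v_M$.
\end{proof}

\subsection{The invariant components}\label{sec:invariant}
For the first $\ell$ components we make the usual choice \cite{GS83,CP}. Let $\phi_1,\dots,\phi_\ell\in\z$ represent a $\Z$-basis of the lattice $\Lambda_\eta$, which is the same for all $\eta\in\sigma$. Define
\[
s=(s_1,\dots,s_\ell):\g^*\longrightarrow\R^\ell,\qquad s_i(\xi)\coloneqq\langle q(\xi),\phi_i\rangle .
\]

\begin{lemma}\label{lem:s}
The map $s$ is continuous and $G$-invariant, and $s\vert_\Sigma$ is a smooth submersion whose fibers are the coadjoint orbits. The differentials of the $s_i\vert_\Sigma$ form a $\Z$-basis of $\Lambda_\xi$ at every $\xi\in\Sigma$. Each $s_i\circ\mu$ has a periodic flow on $\mu^{-1}(\Sigma)$.
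\end{lemma}
\begin{proof}
The first sentence holds because $q\vert_\Sigma$ is the projection $\sigma\times G/G_\sigma\longrightarrow\sigma$ and the $\phi_i$ are linear coordinates on $V$. At $\eta\in\sigma$, the covectors $\dd s_i$ and $\phi_i$ agree on $V$ and both vanish on $\ann(\g_\sigma)$. Hence $\Ad_g\phi_i$ represents $\dd s_i$ at $\xi=g\cdot\eta$, which gives the second sentence. It also gives $\exp(-2\pi\Ad_g\phi_i)\in[G_\xi,G_\xi]$, so Lemma \ref{lem:collective}(iii) and (iv) imply the third.
\end{proof}

\subsection{Rotations of Darboux tubes}\label{sec:tubes}

\begin{definition}
A \emph{Darboux tube} is an open set $C\subset\Sigma$ with a smooth map $z:C\longrightarrow\C^u$, $z_j=x_j+iy_j$, such that
\begin{equation}\label{eq:canonical}
\{x_j,y_k\}=\delta_{jk},\qquad\{x_j,x_k\}=\{y_j,y_k\}=0,
\end{equation}
and such that $z$ maps $C\cap\mathcal O$ diffeomorphically onto an open ball centered at $0$ for each coadjoint orbit $\mathcal O$ meeting $C$. Its \emph{action variables} are $I=(I_1,\dots,I_u)$, where $I_j\coloneqq\frac12|z_j|^2$.
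\end{definition}

The flow of $I_j$ rotates $z_j$ at unit speed. The map $-I$ is thus a moment map for a $\Tint$-action on $C$, which we call the \emph{rotation action}. Its orbits are the fibers of $(s,I)$ in $C$, and it is free where no $I_j$ vanishes. The following lemma is in the spirit of Weinstein's splitting theorem \cite{W}.

\begin{lemma}\label{lem:rotation}
For any Darboux tube $C$, each $I_j\circ\mu$ has a periodic flow on $\mu^{-1}(C)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:collective}(ii), the flow is complete and its time-$2\pi$ map $F$ is a symplectomorphism of $\mu^{-1}(C)$ with $\mu\circ F=\mu$. Hence $F$ preserves $X_{f\circ\mu}$ for every $f\in C^\infty(C)$. It also fixes each point where $z\circ\mu=0$, since $\dd(I_j\circ\mu)$ vanishes there.

Take any $m\in\mu^{-1}(C)$. Linear combinations of the $x_k$ and $y_k$ generate all translations of $z$. So one such combination $f$ has a trajectory that runs along a radius of the ball, from $\mu(m)$ at time $0$ to the center at time $1$. Lift it to a trajectory $\gamma$ of $X_{f\circ\mu}$ starting at $m$. Then $\gamma$ and $F\circ\gamma$ are trajectories of the same vector field that agree at time $1$. They therefore agree at time $0$, so $F(m)=m$.
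\end{proof}

\section{Existence of generalized Gelfand--Cetlin data}\label{sec:existence}
Section \ref{sec:criterion} gives a criterion for constructing a datum from Darboux tubes, and uses it to settle the case $u\leq1$. In Section \ref{sec:packing} we fill $\Sigma$ densely with disjoint tubes. Their action variables are glued in Section \ref{sec:gluing}.

\subsection{A criterion}\label{sec:criterion}

\begin{proposition}\label{prop:criterion}
Suppose that $\Sreg$ is an open dense subset of $\Sigma$ contained in a union of disjoint Darboux tubes. Let $\nu:\g^*\longrightarrow\R^u$ be continuous, and put $\lambda\coloneqq(s,\nu)$. Assume that:
\begin{enumerate}[\upshape(a)]
\item on $\Sreg$, no $I_j$ vanishes and $\nu+I$ is locally constant;
\item each fiber of $\lambda\vert_\Sigma$ that meets $\Sreg$ is a single rotation orbit contained in $\Sreg$.
\end{enumerate}
Then $(\lambda,\Sreg)$ is a generalized Gelfand--Cetlin datum.
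\end{proposition}
\begin{proof}
Conditions (i) and (ii) of Definition \ref{def:datum} hold by Lemma \ref{lem:s}, and (iii) is assumed. By (a), the map $\lambda$ is smooth on $\Sreg$ with $\dd\lambda=(\dd s,-\dd I)$. It is a submersion there, since the $\dd I_j$ are independent along the fibers of $s$. By (b), the set $\Sreg$ is invariant under rotation. So $\lambda$ is a moment map for the action in which $\Tsm$ acts trivially and $\Tint$ rotates, giving (iv). The rotation action is free on $\Sreg$ and its orbits are the fibers of the submersion $\lambda$. Local sections of $\lambda$ then give equivariant trivializations, which proves (v).

By Lemma \ref{lem:collective}(i), the components of $\lambda_M$ Poisson-commute. Their Hamiltonian vector fields are those of the $s_i\circ\mu$ and $-I_j\circ\mu$. The corresponding flows are periodic by Lemmas \ref{lem:s} and \ref{lem:rotation}, and they preserve $\Mreg$ because they cover flows that preserve $\Sreg$. This proves (vi).
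\end{proof}

\begin{proposition}\label{prop:small}
If $u\leq1$, then $\Sigma$ admits a generalized Gelfand--Cetlin datum with $\Sreg$ dense in each orbit in $\Sigma$.
\end{proposition}
\begin{proof}
For $u=0$, take $\lambda=s$ and $\Sreg=\Sigma$. For $u=1$, exactly one positive root is not a root of $G_\sigma$. Let $L\subset G$ be the corresponding root subgroup, with Lie algebra $\mathfrak l\cong\mathfrak{su}(2)$. Since $\g=\g_\sigma+\mathfrak l$, the group $L$ is transitive on each orbit in $\Sigma$. Restriction to $\mathfrak l$ maps such an orbit equivariantly onto a sphere of positive radius in $\mathfrak l^*$. This map is a covering, and hence a diffeomorphism.

Choose a basis of $\mathfrak l$ giving linear functions $w_1,w_2,w_3$ on $\g^*$ with $\{w_1,w_2\}=w_3$ and its cyclic permutations. Put $R\coloneqq(w_1^2+w_2^2+w_3^2)^{1/2}$, which is constant on each orbit in $\Sigma$. On $C\coloneqq\{\xi\in\Sigma\mid w_3>-R\}$, set
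\[
z\coloneqq\sqrt{2/(R+w_3)}\,(w_1+iw_2).
\]
This maps each punctured sphere diffeomorphically onto the disc $|z|^2<4R$. We have $I=R-w_3$ and $\{I,\arg z\}=1$, so $C$ is a Darboux tube. Proposition \ref{prop:criterion} applies with $\nu\coloneqq w_3-R$ and $\Sreg\coloneqq\{\xi\in\Sigma\mid|w_3|<R\}$, the fibers being circles of latitude.
\end{proof}

\subsection{A dense family of disjoint tubes}\label{sec:packing}
Assume from now on that $u\geq2$. We begin with the Darboux theorem with parameters.

\begin{lemma}\label{lem:darboux}
There is an open neighborhood $W$ of $\sigma$ in $\Sigma$ and a smooth map $z:W\longrightarrow\C^u$ satisfying \eqref{eq:canonical}, such that $z\vert_\sigma=0$ and $(q,z):W\longrightarrow\sigma\times\C^u$ is an open embedding.
\end{lemma}
\begin{proof}
View the symplectic forms of the orbits as a smooth family $(\omega_\eta)_{\eta\in\sigma}$ on $G/G_\sigma$, and work in a chart $\C^u$ centered at the identity coset. A symplectic vector bundle over the convex set $\sigma$ is trivial. After a linear change of coordinates depending smoothly on $\eta$, each $\omega_\eta$ therefore agrees at the origin with the standard form $\omega_{\mathrm{std}}$.

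Now apply Moser's argument \cite[Section 3.2]{MS}. Let $\beta_\eta$ be the primitive of $\omega_\eta-\omega_{\mathrm{std}}$ given by the radial homotopy operator, and define a time-dependent vector field $Y$ by
\[
\iota_Y\bigl(\omega_{\mathrm{std}}+t(\omega_\eta-\omega_{\mathrm{std}})\bigr)=-\beta_\eta .
\]
It is smooth in all variables near $[0,1]\times\sigma\times\{0\}$ and vanishes on this set. Its time-one flow is thus an open embedding of a neighborhood of $\sigma\times\{0\}$ that preserves $\eta$, fixes $\sigma\times\{0\}$, and pulls $\omega_\eta$ back to $\omega_{\mathrm{std}}$. We take $(q,z)$ to be its inverse.
\end{proof}

\begin{lemma}\label{lem:packing}
There are disjoint Darboux tubes $(C_k,z^k)$ and continuous functions $h_k:\overline\Sigma\longrightarrow[0,9^{-k}]$, $k\geq1$, such that $C_k=\{h_k>0\}$ and, for every orbit $\mathcal O\subset\Sigma$:
\begin{enumerate}[\upshape(i)]
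\item $h_k+|z^k|$ is constant on $C_k\cap\mathcal O$;
\item $\bigcup_kC_k\cap\mathcal O$ is dense in $\mathcal O$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $g_1,g_2,\ldots\in G$ whose cosets are distinct and dense in $G/G_\sigma$. Translating the chart of Lemma \ref{lem:darboux} by $g_k$ gives a chart $(q,z^k)$ on $W_k\coloneqq g_k\cdot W$ that sends $g_k\cdot\eta$ to $(\eta,0)$ for all $\eta\in\sigma$.

Suppose that closed subsets $D_1,\dots,D_{k-1}$ of $\Sigma$ have been constructed. Let $\Omega_k\subset V\times\C^u$ be the open image of $W_k\setminus\bigcup_{i<k}D_i$ in this chart. For $\eta\in V$, put
\[
\rho_k(\eta)\coloneqq\min\Bigl\{9^{-k},\ \tfrac12\dist\bigl((\eta,0),(V\times\C^u)\setminus\Omega_k\bigr)\Bigr\}.
\]
This continuous function is positive exactly when $\eta\in\sigma$ and $g_k\cdot\eta\notin\bigcup_{i<k}D_i$. Define subsets of $W_k$ by
\[
C_k\coloneqq\{|z^k|<\rho_k\circ q\}\qquad\text{and}\qquad D_k\coloneqq\{|z^k|\leq\rho_k\circ q\}.
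\]
For each $\eta\in\sigma$, the closed ball of radius $\rho_k(\eta)$ about $(\eta,0)$ in $\{\eta\}\times\C^u$ lies in the image of the chart, and it lies in $\Omega_k$ if its radius is positive. Hence $C_k$ is a Darboux tube disjoint from the earlier $D_i$. Moreover $q:D_k\longrightarrow\sigma$ is proper, so $D_k$ is closed in $\Sigma$ and the induction continues.

Let $h_k$ equal $\rho_k\circ q-|z^k|$ on $C_k$ and $0$ elsewhere in $\overline\Sigma$, so that (i) holds. It is continuous on the open sets $W_k$ and $\Sigma\setminus D_k$, which cover $\Sigma$. It is continuous at points of $\overline\Sigma\setminus\Sigma$ because $0\leq h_k\leq\rho_k\circ q$ and the upper bound vanishes at those points.

For (ii), write $\mathcal O=G\cdot\eta$ with $\eta\in\sigma$. The points $g_k\cdot\eta$ are distinct and dense in $\mathcal O$. Each lies either in $C_k$ or in some $D_i$ with $i<k$. In the second case $D_i\cap\mathcal O$ also contains $g_i\cdot\eta$, so it is a closed ball of positive radius and equals the closure of $C_i\cap\mathcal O$. Thus every $g_k\cdot\eta$ is in the closure of $\bigcup_iC_i\cap\mathcal O$.
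\end{proof}

\subsection{Gluing the action variables}\label{sec:gluing}
We need two functions of one variable. The first is the Cantor function $\kappa:[0,1]\longrightarrow[0,1]$. It is continuous and non-decreasing, vanishes only at $0$, satisfies $\kappa(9^{-k})=4^{-k}$, and is locally constant off the closed nowhere dense Cantor set $K$. For the second, choose an open dense set $E\subset(0,\infty)$ of Lebesgue measure at most $1$, and put
\[
\psi:[0,\infty)\longrightarrow(0,1],\qquad\psi(t)\coloneqq\operatorname{meas}\bigl(E\cap(t,\infty)\bigr).
\]
This function is continuous and strictly decreasing, and $\psi(t)+t$ is locally constant on $E$.

\begin{theorem}\label{thm:existence}
The stratum $\Sigma$ admits a generalized Gelfand--Cetlin datum with $\Sreg$ dense in each orbit in $\Sigma$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:small}, we may assume that $u\geq2$. Take the tubes of Lemma \ref{lem:packing}, and write $z$ and $I$ for the coordinates and action variables on each. Put $c_{k,1}\coloneqq3^k$ and $c_{k,j}\coloneqq1$ for $j\geq2$. On $C_k$, define
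\begin{equation}\label{eq:main}
r\coloneqq\kappa\circ h_k>0\qquad\text{and}\qquad\nu_j\coloneqq r\,\bigl(c_{k,j}+\psi(I_j/r)\bigr),\quad1\leq j\leq u .
\end{equation}
Set $\nu\coloneqq0$ on the rest of $\overline\Sigma$, and let
\[
\Sreg\coloneqq\bigcup_k\bigl\{\xi\in C_k\bigm|h_k(\xi)\notin K\text{ and }I_j(\xi)/r(\xi)\in E\text{ for all }j\bigr\}.
\]
Both $\nu$ and $\Sreg$ are invariant under rotation, by Lemma \ref{lem:packing}(i). We verify the hypotheses of Proposition \ref{prop:criterion}.

\emph{Continuity.} On $C_k$ the function $\nu_j$ is continuous and satisfies
\[
0<\nu_j\leq(3^k+1)\,\kappa\circ h_k\leq(3^k+1)\,4^{-k}.
\]
The first upper bound shows that $\nu_j\vert_{C_k}$ extends by zero to a continuous function on $\overline\Sigma$. The second shows that these extensions tend to zero uniformly. Since the tubes are disjoint, their sum converges uniformly to $\nu_j$. Hence $\nu$ is continuous on $\overline\Sigma$, and we extend it to $\g^*$ by Tietze's theorem.

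\emph{Openness and Hypothesis} (a). Near a point of $\Sreg$ the function $r$ is constant. The conditions $I_j/r\in E$ therefore persist nearby, so $\Sreg$ is open. They force $I_j>0$, and they make
\[
\nu_j+I_j=r\,\bigl(c_{k,j}+\psi(I_j/r)+I_j/r\bigr)
\]
locally constant.

\emph{Density.} On a ball $C_k\cap\mathcal O$, the function $h_k$ is a constant minus $|z|$. So $h_k\notin K$ on an open dense subset of the ball, on which $r$ is locally constant. For constant $r$, the conditions $|z_j|^2/(2r)\in E$ define a dense subset of $\C^u$. Hence $\Sreg$ is dense in each such ball, and Lemma \ref{lem:packing}(ii) makes it dense in each orbit.

\emph{Hypothesis} (b). Suppose that $\xi\in C_k$ and $\xi'\in\Sigma$ have the same image under $\lambda=(s,\nu)$. They lie on one coadjoint orbit by Lemma \ref{lem:s}. Since $\nu(\xi')\neq0$, the point $\xi'$ lies in some tube. On $C_i$ the ratio $\nu_1/\nu_2$ belongs to $[\frac12 3^i,3^i+1]$, and these intervals are pairwise disjoint. Thus $\xi'\in C_k$.

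Use primes for values at $\xi'$, and suppose that $I\neq I'$. After exchanging the two points if necessary, we have $|z|\leq|z'|$. Then $r\geq r'$ by Lemma \ref{lem:packing}(i), and $I_j<I'_j$ for some $j$. It follows that $I_j/r<I'_j/r'$, and so
\[
\nu_j=r\,\bigl(c_{k,j}+\psi(I_j/r)\bigr)>r'\bigl(c_{k,j}+\psi(I'_j/r')\bigr)=\nu'_j .
\]
This contradiction shows that $I=I'$. The fiber through $\xi$ is therefore its rotation orbit, which lies in $\Sreg$ whenever $\xi$ does.
\end{proof}

\begin{remark}\label{rem:scope}
Density in each orbit implies that every $\xi\in\Sigma$ is conjugate to a point of $\Sreg$, so one datum abelianizes the quotients at all levels in $\Sigma$. Since orbit maps are open, it also implies that $\Mreg$ is dense in $\mu^{-1}(\Sigma)$ for every $M$. On the other hand, our $\Sreg$ is disconnected when $u\geq2$. We do not claim that it has full measure or that $\lambda$ has convex image. Applications needing such properties still call for the systems of \cite{GS83,HL}.
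\end{remark}

\section{The generalized abelianization theorem}\label{sec:abelianization}
It remains to prove Part (ii) of the main theorem, for which we follow the strategy of \cite{CW,CP}. Section \ref{sec:compare} compares the two actions on a moment fiber, and Section \ref{sec:proof} compares the quotients. Let $(\lambda,\Sreg)$ now be an arbitrary datum for $\Sigma$. Fix $\xi\in\Sreg$, and put
\[
Z\coloneqq\mu^{-1}(\xi),\qquad Z'\coloneqq\lambda_M^{-1}(\lambda(\xi)),\qquad N\coloneqq[G_\xi,G_\xi].
\]

\subsection{The two actions on a moment fiber}\label{sec:compare}

\begin{lemma}\label{lem:compare}
The map $\mu:\Mreg\longrightarrow\Sreg$ is $\Tbig$-equivariant, and $\Tsm$ acts trivially on its target. There is an isomorphism $\tau:G_\xi/N\longrightarrow\Tsm$ such that $g\cdot m=\tau(gN)\cdot m$ for all $g\in G_\xi$ and $m\in Z$.
\end{lemma}
\begin{proof}
The first sentence follows from Lemma \ref{lem:collective}(i) and (iv), applied to the components of $\lambda$. For $i\leq\ell$, let $v_i\in\g_\xi$ represent $\dd(\lambda_i\vert_\Sigma)_\xi$. By Definition \ref{def:datum}(ii), sending the class of $v_i$ to the standard basis vector $e_i$ identifies the integral lattices of $G_\xi/N$ and $\Tsm$. This assignment thus integrates to an isomorphism $\tau$. By Lemma \ref{lem:collective}(iii) and (iv), the group $N$ acts trivially on $Z$, and $\exp(-tv_i)$ acts on $Z$ as the time-$t$ flow of $\lambda_i\circ\mu$. The element $\exp(-te_i)$ acts by the same flow, and these one-parameter subgroups generate the two tori.
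\end{proof}

\subsection{Comparison of the quotients}\label{sec:proof}

\begin{theorem}
The inclusion $Z\subset Z'$ descends to an isomorphism of stratified symplectic spaces
\[
\varphi:M\sll{\xi}G\longrightarrow\Mreg\sll{\lambda(\xi)}\Tbig .
\]
The orbit type of a stabilizer $H\subset G_\xi$ corresponds to that of $H'\coloneqq\tau(H/N)\times\{e\}$.
\end{theorem}
\begin{proof}
By Definition \ref{def:datum}(v), the set $\mu(Z')$ lies in the free orbit $\Tint\cdot\xi$, an embedded submanifold diffeomorphic to $\Tint$. For $m\in Z'$, define $\theta(m)\in\Tint$ by $\mu(m)=\theta(m)\cdot\xi$. Lemma \ref{lem:compare} shows that
\[
p:Z'\longrightarrow Z,\qquad p(m)\coloneqq\theta(m)^{-1}\cdot m,
\]
is a continuous retraction with $p((a,t)\cdot m)=a\cdot p(m)$ for all $(a,t)\in\Tsm\times\Tint$. It is smooth along any submanifold of $M$ contained in $Z'$. Since $G_\xi$ and $\Tsm$ have the same orbits on $Z$, both the inclusion and $p$ descend to continuous maps between $Z/G_\xi$ and $Z'/\Tbig$. These are mutually inverse because $p(m)\in\Tbig\cdot m$. Thus $\varphi$ is a homeomorphism.

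Let $m\in Z$ have $G_\xi$-stabilizer $H$. This subgroup contains $N$, so it is normal in $G_\xi$ and is determined by $H/N$. If $(a,t)$ fixes $m$, then $t$ fixes $\xi$ and so $t=e$. The $\Tbig$-stabilizer of $m$ is therefore $H'$. Every point of $Z'$ has the same $\Tbig$-stabilizer as its image under $p$, so $H\longmapsto H'$ is a bijection of orbit types.

Write $Z_H\subset Z$ and $Z'_{H'}\subset Z'$ for the corresponding pieces. The inclusion and $p$ restrict to smooth maps between them. These descend to mutually inverse smooth maps between $Z_H/G_\xi$ and $Z'_{H'}/\Tbig$, because the quotient maps are surjective submersions. Finally, the reduced form on $Z_H/G_\xi$ and the $\varphi$-pullback of the reduced form on $Z'_{H'}/\Tbig$ both pull back to $\omega\vert_{Z_H}$. They are therefore equal on each component.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ}
\textsc{Bolsinov, A.~V., and Jovanovi\'c, B.}
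Noncommutative integrability, moment map and geodesic flows.
\emph{Ann. Global Anal. Geom.} \textbf{23} (2003), no.~4, 305--322. See Theorem 1.2 of arXiv:math-ph/0109031.

\bibitem{CP}
\textsc{Crooks, P., and Pound, M.}
Generalized Gelfand--Cetlin data and abelianization.
arXiv:2610.05422 (2026).

\bibitem{CW}
\textsc{Crooks, P., and Weitsman, J.}
Gelfand--Cetlin abelianizations of symplectic quotients.
\emph{Pacific J. Math.} \textbf{333} (2024), no.~2, 253--271.

\bibitem{DK}
\textsc{Duistermaat, J.~J., and Kolk, J.~A.~C.}
\emph{Lie groups}. Universitext. Springer-Verlag, Berlin, 2000.

\bibitem{GJS}
\textsc{Guillemin, V., Jeffrey, L., and Sjamaar, R.}
Symplectic implosion.
\emph{Transform. Groups} \textbf{7} (2002), no.~2, 155--184.

\bibitem{GS80}
\textsc{Guillemin, V., and Sternberg, S.}
The moment map and collective motion.
\emph{Ann. Physics} \textbf{127} (1980), 220--253.

\bibitem{GS83}
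\textsc{Guillemin, V., and Sternberg, S.}
The Gelfand--Cetlin system and quantization of the complex flag manifolds.
\emph{J. Funct. Anal.} \textbf{52} (1983), no.~1, 106--128.

\bibitem{GSThimm}
\textsc{Guillemin, V., and Sternberg, S.}
On collective complete integrability according to the method of Thimm.
\emph{Ergodic Theory Dynam. Systems} \textbf{3} (1983), no.~2, 219--230.

\bibitem{HL}
\textsc{Hoffman, B., and Lane, J.}
Stratified gradient Hamiltonian vector fields and collective integrable systems.
\emph{J. Eur. Math. Soc.} (2025), doi:10.4171/JEMS/1659.

\bibitem{LMTW}
\textsc{Lerman, E., Meinrenken, E., Tolman, S., and Woodward, C.}
Non-abelian convexity by symplectic cuts.
\emph{Topology} \textbf{37} (1998), no.~2, 245--259.

\bibitem{MW}
\textsc{Marsden, J.~E., and Weinstein, A.}
Reduction of symplectic manifolds with symmetry.
\emph{Rep. Math. Phys.} \textbf{5} (1974), no.~1, 121--130.

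\bibitem{MS}
\textsc{McDuff, D., and Salamon, D.}
\emph{Introduction to symplectic topology}, third edition. Oxford University Press, Oxford, 2017.

\bibitem{SL}
\textsc{Sjamaar, R., and Lerman, E.}
Stratified symplectic spaces and reduction.
\emph{Ann. of Math. (2)} \textbf{134} (1991), no.~2, 375--422.

\bibitem{W}
\textsc{Weinstein, A.}
The local structure of Poisson manifolds.
\emph{J. Differential Geom.} \textbf{18} (1983), no.~3, 523--557.

\end{thebibliography}
\end{document}
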